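\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbb R}

\title{A short proof of the enclosure formula\\
for a buried obstacle in a two-layered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A penetrable obstacle lies below the flat interface of a two-layered medium,
and one wave is emitted and recorded above the interface for a finite time.
Ikehata and Kawashita proved that the indicator function of the time domain
enclosure method determines the optical distance to the obstacle and the sign
of its contrast. A short proof of their theorem is given. The refracted part
of the fundamental solution is written exactly as the integral of a positive
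elementary function, so that no asymptotic expansion is needed. The proof
applies to either order of the two wave speeds and uses no regularity of the
obstacle.
\end{abstract}

\section{Introduction}

Subsurface radar locates a buried object from echoes that have crossed the
surface of the ground twice. This paper concerns the scalar model of this
situation studied by Ikehata and Kawashita \cite{IK}.

Write $x=(x',x_3)\in\R^2\times\R$ and $\R^3_\pm=\{\pm x_3>0\}$. Let
$\gamma_\pm$ be positive constants, let $\gamma_0=\gamma_\pm$ on $\R^3_\pm$,
and put $n_\pm=1/\sqrt{\gamma_\pm}$. The obstacle $D$ and the observation set
$B$ are nonempty bounded open sets with $\overline D\subset\R^3_-$ and
$\overline B\subset\R^3_+$. The medium is described by
\[
\gamma=\gamma_0I_3\ \text{ outside }D,\qquad
\gamma=\gamma_-I_3+h\ \text{ in }D,
\]
where $h$ is a real symmetric matrix with entries in $L^\infty(D)$, and
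$\gamma$ is uniformly positive definite. Let $f\in L^2(\R^3)$ vanish outside
$B$, and suppose that one of $f$ and $-f$ is at least $C_0>0$ a.e.\ on $B$.
For $0<T<\infty$, let $u\in C([0,T];H^1(\R^3))\cap C^1([0,T];L^2(\R^3))$ be
the weak solution (see \cite{DL}) of
\begin{equation}\label{wave}
(\partial_t^2-\nabla\cdot\gamma\nabla)u=0\ \text{ in }\R^3\times(0,T),
\qquad u|_{t=0}=0,\quad \partial_tu|_{t=0}=f.
\end{equation}

\medskip
\noindent{\bf Problem.} Given $\gamma_0$, $f$ and the values of $u$ on
$B\times(0,T)$, what can be said about $D$ and $h$?
\medskip

For $\gamma_+=\gamma_-$, Ikehata's time domain enclosure method
\cite{I10,I12} recovers the distance between $D$ and $B$, provided that one of
the following holds with some $C'>0$:
\begin{itemize}
\item[(A1)] $h(x)\le -C'I_3$ for a.e.\ $x\in D$;
\item[(A2)] $h(x)\ge C'I_3$ for a.e.\ $x\in D$.
\end{itemize}
With two layers, the distance is replaced by the \emph{optical distance}
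$l(D,B)=\inf_{x\in D,\,y\in B}l(x,y)$, where
\[
l(x,y)=\inf_{z'\in\R^2}l_{x,y}(z'),\qquad
l_{x,y}(z')=n_-|x-(z',0)|+n_+|y-(z',0)|.
\]
For $\tau>0$, let $v\in H^1(\R^3)$ solve
\begin{equation}\label{v}
(\tau^2-\nabla\cdot\gamma_0\nabla)v=f\quad\text{in }\R^3
\end{equation}
in the weak sense. The \emph{indicator function} is
\[
I_f(\tau,T)=\int_Bf(w-v)\,dx,\qquad
w(x)=\int_0^Te^{-\tau t}u(x,t)\,dt.
\]
Our purpose is to give a short proof of the following theorem.

\begin{Thm}\label{main}
For all $\gamma_+,\gamma_->0$,
\[
\lim_{\tau\to\infty}e^{\tau T}I_f(\tau,T)=
\begin{cases}
0&\text{if }T<2l(D,B),\\
\infty&\text{if }T>2l(D,B)\text{ and {\rm(A1)} holds},\\
-\infty&\text{if }T>2l(D,B)\text{ and {\rm(A2)} holds}.
\end{cases}
\]
In the last two cases,
\[
\lim_{\tau\to\infty}\frac1\tau\log|I_f(\tau,T)|=-2l(D,B).
\]
\end{Thm}

For $\gamma_+<\gamma_-$, a ball $B$ and $\partial D$ of class $C^2$, this is
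Theorem 1.1 of \cite{IK}. The case $\gamma_+>\gamma_-$, in which total
reflection occurs, is due to Ikehata, M.~Kawashita and W.~Kawashita
\cite{IKK}. M.~Kawashita and W.~Kawashita \cite{KK} relaxed the assumptions on
$D$ and $B$ to cone conditions, provided that $\partial D$ is $C^1$ or $B$ is
convex. No such condition is needed here.

As in those papers, the theorem is deduced from two statements. The first is
the standard comparison used in \cite{IK}, which goes back to \cite{I98,I10}.
A short proof is included in the Appendix.

\begin{Lemma}\label{compare}
As $\tau\to\infty$, $I_f(\tau,T)=J(\tau)+O(\tau^{-1}e^{-\tau T})$, where
\begin{equation}\label{J}
-\int_Dh\nabla v\cdot\nabla v\,dx\le J(\tau)
\le-\gamma_-\int_D\gamma^{-1}h\nabla v\cdot\nabla v\,dx.
\end{equation}
\end{Lemma}

The second statement contains the difficulty.

\begin{Thm}\label{rate}
We have
$\displaystyle\lim_{\tau\to\infty}\frac1\tau\log\|\nabla v\|_{L^2(D)}=-l(D,B)$.
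\end{Thm}

\begin{proof}[Deduction of Theorem \ref{main}]
By (\ref{J}), $|J|\le C\|\nabla v\|^2_{L^2(D)}$. With Theorem \ref{rate} this
settles the case $T<2l(D,B)$. Under (A1) we have
$J\ge C'\|\nabla v\|^2_{L^2(D)}$. Under (A2) the symmetric matrix
$\gamma^{-1}h=(\gamma_-I_3+h)^{-1}h$ has eigenvalues at least
$C'/(\gamma_-+C')$, so $-J\ge c\|\nabla v\|^2_{L^2(D)}$ with $c>0$. In both
cases $\tau^{-1}\log|J|\to-2l(D,B)$. If $T>2l(D,B)$, it follows that
$e^{\tau T}|J|\to\infty$ and $I_f/J\to1$, which gives the remaining assertions.
\end{proof}

In \cite{IK}, $\nabla v$ is estimated through an asymptotic expansion of the
fundamental solution of (\ref{v}). This takes a steepest descent deformation,
two applications of Laplace's method and a proof that the coefficients are
smooth. A study of the minimizing rays then excludes cancellation in
$\int_D|\nabla v|^2dx$. In \cite{IKK} the contour must also avoid a branch
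point, and \cite{KK} relies on the expansions of \cite{IK,IKK}.

We use an exact formula instead. The Poisson kernels of
$\tau^2-\gamma_\pm\Delta$ for a half-space are
\begin{equation}\label{P}
P_\pm(x)=\frac1{2\pi}\Big(\frac{x_3}{|x|^3}+\tau n_\pm\frac{x_3}{|x|^2}\Big)
e^{-\tau n_\pm|x|}>0\qquad(x_3>0).
\end{equation}

\begin{Prop}\label{formula}
For a.e.\ $x\in\R^3_-$ we have $v(x)=\int_B\Phi_\tau(x,y)f(y)\,dy$, where
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_\tau(x,y)=\int_0^\infty\!\!\int_{\R^2}P_-(X)P_+(Y)\,dz'\,ds,\\
X=(x'-z',\,|x_3|+\gamma_-s),\qquad Y=(z'-y',\,y_3+\gamma_+s).
\end{gathered}
\end{equation}
\end{Prop}

The integrand is positive. Its exponential rate $n_-|X|+n_+|Y|$ increases with
$s$ and equals $l_{x,y}(z')$ at $s=0$. The upper bound for $\nabla v$ and the
lower bound for $v$ can therefore be read off from (\ref{Phi}). One
integration by parts transfers the lower bound from $v$ to $\nabla v$.

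The device behind (\ref{Phi}) is to write the denominator of a Sommerfeld
integral as a Laplace integral, and it is classical. To my knowledge, the
resulting integrals of products of two spherical waves go back to van der
Pol's work \cite{vdP} on the time-harmonic dipole over a conducting earth. See
\cite{OGP} for the related lines of images for an impedance boundary. The
observation made here is that, for real $\tau$, the refracted field has such a
representation with a positive integrand, and that this suffices for Theorem
\ref{main}. Pointwise bounds by positive kernels were used in the enclosure
method by Ikehata \cite{I15}, who obtained upper and lower estimates of the
distance for the operator $\alpha(x)\partial_t^2-\Delta$. Limits of the type in
Theorem \ref{rate} originate with Varadhan \cite{V}. None of these results is
used in the proofs.

Proposition \ref{formula} is proved in Section 2 and Theorem \ref{rate} in
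Section 3. Together with the Appendix, this completes the proof of Theorem
\ref{main}. Section 4 is a supplement, showing that (\ref{Phi}) also gives the
powers of $\tau$ in the estimate of $\nabla v$ found in \cite{IK}.

From now on $l_0=l(D,B)$, and $c$, $C$ are positive constants independent of
$\tau$. Replacing $f$ by $-f$ changes neither $I_f$ nor $|\nabla v|$, so we
assume $f\ge C_0$ on $B$.

\section{A positive formula for the refracted part}

We prove Proposition \ref{formula}. Put
\[
\hat g(\xi',x_3)=\int_{\R^2}e^{-ix'\cdot\xi'}g(x)\,dx',\qquad
\lambda_\pm=\sqrt{|\xi'|^2+\tau^2n_\pm^2}.
\]
By (\ref{v}), for a.e.\ $\xi'$ the function $\hat v(\xi',\cdot)$ belongs to
$H^1(\R)$ and satisfies
\[
\int_\R\big\{\gamma_0\,\partial_3\hat v\,\varphi'
+(\gamma_0|\xi'|^2+\tau^2)\hat v\varphi\big\}dx_3=\int_\R\hat f\varphi\,dx_3
\qquad(\varphi\in H^1(\R)).
\]
Take $\varphi=e^{-\lambda_\pm|x_3|}$ for $\pm x_3\ge0$. On each half-line the
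integrand on the left is $\gamma_\pm\partial_3(\hat v\varphi')$, so the left
side equals $(\gamma_+\lambda_++\gamma_-\lambda_-)\hat v(\xi',0)$. For $x_3<0$
we have $\partial_3^2\hat v=\lambda_-^2\hat v$, and hence
$\hat v=\hat v(\xi',0)e^{-\lambda_-|x_3|}$. Thus
\begin{equation}\label{vhat}
\hat v(\xi',x_3)=\int_Be^{-iy'\cdot\xi'}\,
\frac{e^{-\lambda_-|x_3|-\lambda_+y_3}}{\gamma_+\lambda_++\gamma_-\lambda_-}\,
f(y)\,dy\qquad(x_3<0).
\end{equation}
The key step is the identity
\begin{equation}\label{key}
\frac{e^{-\lambda_-|x_3|-\lambda_+y_3}}{\gamma_+\lambda_++\gamma_-\lambda_-}
=\int_0^\infty e^{-\lambda_-(|x_3|+\gamma_-s)}\,
e^{-\lambda_+(y_3+\gamma_+s)}\,ds.
\end{equation}

The three-dimensional Fourier transform of
$E_\pm(x)=e^{-\tau n_\pm|x|}/(4\pi|x|)$ is $(\lambda_\pm^2+\xi_3^2)^{-1}$, so
$\hat E_\pm=e^{-\lambda_\pm|x_3|}/(2\lambda_\pm)$. Since
$P_\pm=-2\partial_3E_\pm$, we get
\[
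\hat P_\pm(\xi',x_3)=e^{-\lambda_\pm x_3}\qquad(x_3>0).
\]
The inner integral in (\ref{Phi}) is a convolution on $\R^2$, evaluated at
$x'-y'$. Therefore the transform of $\Phi_\tau(x,y)$ in $x'$ is
$e^{-iy'\cdot\xi'}$ times (\ref{key}), and the transform of
$\int_B\Phi_\tau(x,y)f(y)\,dy$ is (\ref{vhat}). Fubini's theorem applies,
because at $\xi'=0$ all the integrands are positive and the result is finite.
This proves Proposition \ref{formula}.\qed

\section{Proof of Theorem \ref{rate}}

Let $x\in\overline D$, $y\in\overline B$, $z'\in\R^2$, $s\ge0$ and $\tau\ge1$.
Put
\[
K=P_-(X)P_+(Y),\qquad \psi(x,y,z',s)=n_-|X|+n_+|Y|.
\]
By the definition of $X$ and $Y$,
\begin{equation}\label{psi}
\psi\ge\psi|_{s=0}=l_{x,y}(z')\ge l_0,\qquad \psi\ge c(|z'-y'|+s).
\end{equation}
Also $X_3,Y_3\ge d$, where $d>0$ is the distance from $D\cup B$ to the
interface. The functions $x_3/|x|^3$ and $x_3/|x|^2$ in (\ref{P}) are bounded
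on $\{x_3\ge d\}$, and so are their gradients. Hence
\begin{equation}\label{Kup}
0<K\le C\tau^2e^{-\tau\psi},\qquad |\nabla_xK|\le C\tau^3e^{-\tau\psi}.
\end{equation}
If $(z',s)$ stays in a fixed bounded set, (\ref{P}) also gives
\begin{equation}\label{Klow}
K\ge c\tau^2e^{-\tau\psi}.
\end{equation}

\medskip
\noindent\emph{Upper bound.} By (\ref{psi}),
$e^{-\tau\psi}\le e^{-(\tau-1)l_0}e^{-c(|z'-y'|+s)}$, which is integrable in
$(z',s)$. By (\ref{Kup}) and $f\in L^1(B)$, we may differentiate under the
integrals in Proposition \ref{formula}, and we obtain
\begin{equation}\label{upper}
\|\nabla v\|_{L^2(D)}\le C\tau^3e^{-\tau l_0}.
\end{equation}

\medskip
\noindent\emph{Lower bound.} Let $\varepsilon>0$. By the definition of $l_0$
and the continuity of $\psi$, there are open balls $U\subset D$, $V\subset B$,
a disc $Z\subset\R^2$ and $\sigma>0$ such that $\psi<l_0+\varepsilon$ on
$U\times V\times Z\times(0,\sigma)$. Since $Kf\ge0$, we may discard the rest of
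the domain of integration. Then (\ref{Klow}) gives
\begin{equation}\label{vlow}
v\ge c_\varepsilon e^{-\tau(l_0+\varepsilon)}\quad\text{on }U
\end{equation}
with some $c_\varepsilon>0$. Testing (\ref{v}) with $\chi\in C_0^\infty(D)$, we
find
\begin{equation}\label{test}
\tau^2\int_Dv\chi\,dx=-\gamma_-\int_D\nabla v\cdot\nabla\chi\,dx
\le\gamma_-\|\nabla\chi\|_{L^2(D)}\|\nabla v\|_{L^2(D)}.
\end{equation}
Fix $\chi\in C_0^\infty(U)$ with $\chi\ge0$ and $\chi\not\equiv0$. Then
(\ref{vlow}) and (\ref{test}) give
\[
\|\nabla v\|_{L^2(D)}\ge c'_\varepsilon e^{-\tau(l_0+\varepsilon)}
\qquad(\tau\ge1)
\]
with some $c'_\varepsilon>0$. As $\varepsilon$ is arbitrary, this and
(\ref{upper}) prove Theorem \ref{rate}.\qed

\section{Snell's law and the powers of $\tau$}

This section is not needed for Theorem \ref{main}. It recovers the finer
estimate of \cite{IK,IKK} by letting the sets in Section 3 shrink with $\tau$.

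\begin{Prop}\label{powers}
If $\partial D$ and $\partial B$ are of class $C^2$, then for all large $\tau$
\[
c\tau^{-4}e^{-2\tau l_0}\le\int_D|\nabla v|^2dx\le C\tau^2e^{-2\tau l_0}.
\]
\end{Prop}

\begin{proof}
By (\ref{psi}) there is $M$, independent of $x\in\overline D$ and
$y\in\overline B$, such that $\psi\ge l(x,y)+1$ outside
$Q=\{|z'|\le M,\ 0\le s\le M\}$. The integral of $e^{-\tau\psi}$ outside $Q$ is
then $O(e^{-\tau(l(x,y)+1)})$. On $Q$ we have $\partial_s\psi\ge c$, and the
Hessian of $l_{x,y}$ is at least $n_+y_3^2|y-(z',0)|^{-3}I_2\ge cI_2$. If
$z'_*$ minimizes $l_{x,y}$, then $|z'_*|\le M$, and so
\[
\psi\ge l(x,y)+c(|z'-z'_*|^2+s)\quad\text{on }Q.
\]
Hence $\iint e^{-\tau\psi}dz'ds\le C\tau^{-2}e^{-\tau l(x,y)}$, and (\ref{Kup})
yields
\begin{equation}\label{gradPhi}
|\nabla_x\Phi_\tau(x,y)|\le C\tau e^{-\tau l(x,y)}.
\end{equation}
This gives the upper bound, without any use of regularity.

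For the lower bound, let $l_{x,y}(z')$ attain its minimum $l_0$ over
$\overline D\times\overline B\times\R^2$ at $(x_0,y_0,z'_0)$. At the point
$(x_0,y_0,z'_0,0)$ we have $\nabla_{z'}\psi=0$, which is Snell's law. The
vectors $\nabla_x\psi$ and $\nabla_y\psi$ do not vanish there. So
$x_0\in\partial D$ and $y_0\in\partial B$, and these vectors are normal to the
respective boundaries. With $\nu$ the inner unit normal of $D$ at $x_0$, put
\[
U_\tau=\{x_0+\rho\nu+\omega:\ \tau^{-1}<\rho<2\tau^{-1},\
\omega\perp\nu,\ |\omega|<\delta\tau^{-1/2}\}.
\]
Define $V_\tau$ in the same way from $B$ and $y_0$. Both sets have volume
$\pi\delta^2\tau^{-2}$. As the boundaries are $C^2$, we can fix $\delta>0$ so
that $U_\tau\subset D$ and $V_\tau\subset B$ for large $\tau$. Taylor's formula
gives
\[
\psi\le l_0+C\tau^{-1}\quad\text{on }
U_\tau\times V_\tau\times\{|z'-z'_0|<\tau^{-1/2}\}\times(0,\tau^{-1}).
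\]
By (\ref{Klow}), therefore, $v\ge c\tau^{-2}e^{-\tau l_0}$ on $U_\tau$. In
(\ref{test}) take $\chi=\chi_1(\tau\rho,\tau^{1/2}\omega)$, where
$\chi_1\ge0$ is a fixed nonzero test function on
$(1,2)\times\{|\omega|<\delta\}$. Then $\int\chi\,dx=c\tau^{-2}$ and
$\|\nabla\chi\|_{L^2}\le C$, so
$\|\nabla v\|_{L^2(D)}\ge c\tau^{-2}e^{-\tau l_0}$.
\end{proof}

\begin{Remark}
The main theorems of \cite{IK,IKK} assume that $\partial D$ is $C^2$, but this
estimate is stated there for $C^1$ boundaries. In that generality the power
$\tau^{-4}$ can fail. Let $f$ be the characteristic function of the unit ball
$B$ centered at $(0,0,2)$, and let $D=\{|x'|^{3/2}+(x_3+2)^2<1\}$. Then
$l(x,y)\ge n_-|x_3|+n_+y_3$ and $l_0=n_-+n_+$. The horizontal sections of $B$
and $D$ at distance $1+\rho$ from the interface have areas $O(\rho)$ and
$O(\rho^{4/3})$. Thus (\ref{gradPhi}) gives
$|\nabla v(x)|\le C\tau^{-1}e^{-\tau(n_-|x_3|+n_+)}$ on $D$, and
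$\int_D|\nabla v|^2dx\le C\tau^{-13/3}e^{-2\tau l_0}$.
\end{Remark}

\appendix
\section{Appendix. Proof of Lemma \ref{compare}}

On $H^1(\R^3)$ consider the inner product
\[
a(\phi,\varphi)=\int_{\R^3}
(\gamma\nabla\phi\cdot\nabla\varphi+\tau^2\phi\varphi)\,dx.
\]
Define $W\in H^1(\R^3)$ by $a(W,\varphi)=\int f\varphi\,dx$ for all $\varphi$,
and put $R=W-v$ and $J=\int fR\,dx$. Multiplying (\ref{wave}) by $e^{-\tau t}$
and integrating by parts in $t$, we get
\[
a(W-w,\varphi)=e^{-\tau T}\int_{\R^3}
\big(\partial_tu(x,T)+\tau u(x,T)\big)\varphi\,dx.
\]
The choice $\varphi=W-w$ shows that $\|W-w\|_{L^2}=O(\tau^{-1}e^{-\tau T})$.
Hence $I_f=J+O(\tau^{-1}e^{-\tau T})$.

By (\ref{v}), $a(R,\varphi)=-\int_Dh\nabla v\cdot\nabla\varphi\,dx$ for all
$\varphi$. The choice $\varphi=v$ gives
\[
J=a(W,R)=a(R,R)-\int_Dh\nabla v\cdot\nabla v\,dx.
\]
The choice $\varphi=R$ gives
$a(R,R)\le\|\gamma^{-1/2}h\nabla v\|_{L^2(D)}\,a(R,R)^{1/2}$, so that
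\[
0\le a(R,R)\le\int_Dh\gamma^{-1}h\nabla v\cdot\nabla v\,dx.
\]
Since $h\gamma^{-1}h-h=-\gamma_-\gamma^{-1}h$ on $D$, the last two displays
imply (\ref{J}).\qed

\end{document}
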